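\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}

\title{\bf Subgroup cuts and linear Cheeger inequalities\\ for normal Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheeger's inequality places the expansion of a graph between its spectral gap and the square root of that gap. The cycle shows that the square root is needed, even for Cayley graphs of Abelian groups.

We prove that, among Cayley graphs whose generators are closed under conjugation, Abelian quotients are the only cause of this loss. If the abelianization of the group has bounded exponent, then expansion and spectral gap agree up to a constant factor, whatever the degree. This covers all perfect groups and all symmetric groups. We obtain a polynomial-time constant-factor approximation for Sparsest Cut on these graphs. For an arbitrary finite group, we reduce the problem to the abelianization with a constant loss.

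We also show that the eigenvalue $\lambda$ of a $k$-dimensional irreducible representation yields a partition into $k$ sets of expansion $O(\lambda)$, with no dependence on $k$. The main tool is a dimension-free relative of Jordan's theorem. Every finite unitary group admits a random line which each element preserves, except with probability at most a constant times its squared normalized Hilbert--Schmidt distance from the scalars. The proof uses the classification of finite simple groups.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a finite group of order $n\ge2$, and let $\mu$ be a probability measure on $G$ with $\mu(s)=\mu(s^{-1})$. The Cayley graph of $(G,\mu)$ joins $x$ to $xs$ with weight $\mu(s)$. It is called {\em normal} if $\mu$ is constant on conjugacy classes. Every Cayley graph of an Abelian group is normal, as is the graph of the random transposition shuffle. Let $0=\lambda_1\le\lambda_2\le\cdots\le\lambda_n$ be the eigenvalues of the Laplacian $Lf(x)=f(x)-\sum_s\mu(s)f(xs)$.

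The {\em expansion} of a non-empty set $S\subseteq G$ is
$$
\phi(S)=\pr_{x\in S,\ s\sim\mu}[xs\notin S]\,,
$$
and $h(G)$ is the least expansion of a set of size at most $n/2$. Cheeger's inequality \cite{AM85,Alon86} asserts that
\begin{equation}\label{eq:cheeger}
\frac{\lambda_2}{2}\le h(G)\le\sqrt{2\lambda_2}\,.
\end{equation}
Both extremes occur in normal Cayley graphs. The cycle has $h(G)\asymp\sqrt{\lambda_2}$. For the transpositions in $S_m$, one has $\lambda_2=2/(m-1)$ \cite{DS81}, and the stabilizer of a point has expansion $2/m$.

\medskip\noindent
{\bf Linear Cheeger inequalities.}
We show that the second example is the typical one. Write $G^{\ab}=G/[G,G]$. Throughout the paper, all implicit constants are absolute.

\begin{theorem}\label{thm:linear}
If $G^{\ab}$ has exponent $q$, then every normal Cayley graph of $G$ satisfies
$$
\frac{\lambda_2}{2}\le h(G)\le O(q)\,\lambda_2\,.
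$$
In particular, $h(G)\asymp\lambda_2$ whenever $G$ is perfect.
\end{theorem}

There is no assumption on the number of generators, their weights, or their orders. The dependence on $q$ is optimal, and normality cannot be dropped; see Section~\ref{sec:examples}. For perfect groups, Corollary~\ref{cor:formula} expresses both quantities in terms of the simple quotients of $G$.

\medskip\noindent
{\bf Sparsest Cut in Cayley graphs.}
In general graphs, the least expansion can be approximated within $O(\sqrt{\log n})$ \cite{ARV09}, and a recent preprint shows that every constant factor is NP-hard \cite{OAI26}. Trevisan asked whether a constant factor is achievable in polynomial time on Abelian Cayley graphs \cite{Tre21}; see also \cite{DJRVZ24}. For Abelian Cayley graphs of degree $d$, the Buser inequality of \cite{KKRT16,Tre21} gives a factor of $O(\sqrt d)$, and d'Orsi, Jones, Ruotolo, Vadhan and Zhang \cite{DJRVZ24} obtain $1+\varepsilon$ in time $n^{O(1)}\exp((d/\varepsilon)^{O(d)})$. A constant factor is known at all degrees for Abelian groups of bounded exponent \cite{ANV10,DJRVZ24,Sta26}.

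Normal Cayley graphs are the natural non-Abelian setting for this question, since their spectra are still given by characters. To our knowledge, nothing better than $O(\sqrt{\log n})$ was known for them at large degree, even when $G$ is perfect. We settle the question whenever $G^{\ab}$ has bounded exponent, and show that the general case is no harder than the Abelian one.

\begin{theorem}\label{thm:alg}
Given the multiplication table of $G$ and a normal Cayley graph of $G$, one can find in polynomial time a set $S$ with $|S|\le n/2$ and
$$
\phi(S)\le O(\log 2q)\,h(G)\,,
$$
where $q$ is the exponent of $G^{\ab}$. Moreover, any $\alpha$-approximation for the quotient graph on $G^{\ab}$ yields an $O(\alpha)$-approximation for the graph on $G$.
\end{theorem}

We do not resolve Trevisan's question for Abelian groups of unbounded exponent.

\medskip\noindent
{\bf Many non-expanding sets.}
Let $\rho(k)$ be the minimum of $\max_i\phi(S_i)$ over disjoint non-empty sets $S_1,\ldots,S_k$, so that $\rho(2)=h(G)$. Lee, Oveis Gharan and Trevisan \cite{LOT14} proved that $\lambda_k/2\le\rho(k)\le O(k^2)\sqrt{\lambda_k}$ in every graph; see \cite{Li26} for a sharp form. In a normal Cayley graph, each irreducible character $\chi$ contributes an eigenvalue $\lambda_\chi$. We can round this eigenvalue with neither a square root nor a dependence on the number of sets.

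\begin{theorem}\label{thm:subgroup}
For every normal Cayley graph and every irreducible character $\chi$, there is a subgroup $H$ of index at least $\chi(1)$ with $\phi(H)\le O(\lambda_\chi)$. Consequently, $G$ can be partitioned into $\chi(1)$ sets of expansion $O(\lambda_\chi)$.
\end{theorem}

When the generators have bounded order, a linear inequality holds throughout the spectrum.

\begin{theorem}\label{thm:kway}
Consider a normal Cayley graph in which every element of the support of $\mu$ has order at most $q$. Then for $2\le k\le n$,
$$
\frac{\lambda_k}{2}\le\rho(k)\le O(q^2\log k)\,\lambda_k\,.
$$
\end{theorem}

\medskip\noindent
{\bf Metrics of negative type.}
A metric $d$ has negative type if $\sqrt d$ embeds isometrically in Hilbert space. Such metrics need not embed in $L_1$ with bounded distortion \cite{KV15}, even if they are left-invariant metrics on a group \cite{LN06,CK10}. Austin, Naor and Valette \cite{ANV10} proved that invariant ones on Abelian groups of exponent $q$ embed with distortion $O(\log q)$. For bi-invariant metrics, commutativity turns out to be unnecessary.

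\begin{theorem}\label{thm:embed}
If every element of $G$ has order at most $q$, then every bi-invariant metric of negative type on $G$ embeds in $L_1$ with distortion $O(\log q)$.
\end{theorem}

\subsection{Rounding a representation}

We now describe the ideas behind the proofs. Let $V$ be an irreducible unitary representation with character $\chi$. A unit vector $v\in V$ gives an embedding $x\mapsto xv$ of the graph, in which the average squared edge length is $2\lambda_\chi$. For a generic $v$, every edge may be stretched slightly, and cutting the image geometrically then costs $\sqrt{\lambda_\chi}$. We look instead for a vector such that, up to phase, most edges are not stretched at all.

\begin{theorem}\label{thm:line}
There is an absolute constant $C$ such that the following holds. Let $V$ be an irreducible unitary representation of a finite group $G$, with character $\chi$. Then there is a random unit vector $v\in V$, whose law is finitely supported and $G$-invariant, such that for every $g\in G$,
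\begin{equation}\label{eq:line}
\pr[gv\notin\C v]\le C\left(1-\frac{|\chi(g)|}{\chi(1)}\right).
\end{equation}
\end{theorem}

The subgroup in Theorem~\ref{thm:subgroup} is the stabilizer of the line $\C v$. Finiteness of $G$ is essential here. A reflection in the unitary group $U(m)$ has normalized trace $1-2/m$, yet it moves almost every line.

\medskip\noindent
{\bf Passing to a primitive representation.}
If $G$ permutes the summands of a decomposition of $V$, we choose a random summand and continue inside it. An element pays for the summands that it moves, but these also contribute nothing to its trace. The step is lossless, so it can be repeated until the representation is primitive.

\medskip\noindent
{\bf Commutators and the socle.}
If $g$ is close to a scalar, then so is every commutator $[g,x]$. We take $x$ from the socle of $G$ modulo scalars. Most non-trivial elements of the socle are far from the scalars, so $g$ has to centralize most of its factors. The exceptions are alternating groups acting through Young diagrams with a long first row.

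\medskip\noindent
{\bf Pinning random points.}
Suppose that such a diagram has $k$ boxes outside the first row. We choose $k$ random points and a vector fixed by their pointwise stabilizer. A character bound of Roichman shows that the chance of moving one of these points is accounted for by the trace.

\medskip
Several of these ingredients have a long history. The use of commutators goes back to the classical proofs of Jordan's theorem. The reduction to the minimal normal structure of a primitive group underlies its sharp form, due to Collins \cite{Col07}. The closest earlier work we know is that of Koll\'ar and Larsen \cite{KL09} and Guralnick and Tiep \cite{GT12}, who study finite linear groups generated by elements near the identity. The latter paper also combines this reduction with character bounds. Those works concern unnormalized distances and aim to identify the group. We need the normalized distance, and one distribution on lines that serves all elements at once.

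\subsection{The candidate cuts}

Our algorithm does not compute any representation. It examines two kinds of sets.
\begin{enumerate}
\item {\bf (Arcs)} The preimage of half of the values of a one-dimensional character.
\item {\bf (Subgroups)} Normal subgroups, and preimages of point stabilizers in alternating or symmetric quotients.
\end{enumerate}
We show in Section~\ref{sec:quotients} that these suffice for Theorem~\ref{thm:alg}. The algorithm itself is given in Section~\ref{sec:algorithm}.

\section{Preliminaries}

We write $A\lesssim B$ for $A\le O(B)$, and $A\asymp B$ if the reverse inequality also holds. Commutators are $[x,y]=xyx^{-1}y^{-1}$. The set of points moved by a permutation $\sigma$ is $\supp(\sigma)$. Representations are complex and unitary. We refer to \cite{Isa76} for character theory and to \cite{JK81} for the symmetric group.

\subsection{Spectral theory of normal Cayley graphs}

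For an irreducible character $\chi$, put
$$
d_\chi(g)=1-\frac{\operatorname{Re}\chi(g)}{\chi(1)}\,,\qquad
\lambda_\chi=\sum_s\mu(s)\,d_\chi(s)\,.
$$
By Schur's lemma, $L$ acts as the scalar $\lambda_\chi$ on the $\chi(1)^2$-dimensional space of matrix coefficients belonging to $\chi$. These spaces decompose $\ell^2(G)$.

If $H$ is a subgroup, then every coset $xH$ has expansion
$$
\phi(H)=\mu(G\setminus H)\,,
$$
and a union of such cosets has expansion at most $\phi(H)$. Conjugate subgroups have the same expansion, and $\phi(H\cap K)\le\phi(H)+\phi(K)$.

One-dimensional characters are rounded in the usual way. We take arguments in $(-\pi,\pi]$. If $\chi$ is one-dimensional and takes $m\ge2$ values, let $S_\chi$ be the preimage of $\lfloor m/2\rfloor$ consecutive ones. A step $s$ shifts the value by $m|\arg\chi(s)|/2\pi$ positions, and $\lfloor m/2\rfloor\ge m/3$. Hence
\begin{equation}\label{eq:arc}
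\phi(S_\chi)\le\frac32\sum_s\mu(s)\frac{|\arg\chi(s)|}{\pi}\,.
\end{equation}

\begin{lemma}\label{lem:angle}
If $|\theta|\le\pi$ and $e^{i\theta}$ has order at most $q$, then
$$
\frac{|\theta|}{\pi}\le\frac q4(1-\cos\theta)
\qquad\text{and}\qquad
\frac{|\theta|}{\pi}\le\sum_{j=1}^q\frac{1-\cos j\theta}{j^2}\,.
$$
If $\theta\ne0$, then also $1-\cos\theta\ge8/q^2$.
\end{lemma}

\begin{proof}
We may assume that $\theta\ne0$, so that $|\theta|\ge2\pi/q$. The first and third claims follow from the bound $1-\cos x\ge2x^2/\pi^2$ for $|x|\le\pi$. By the same bound, each of the first $\lfloor\pi/|\theta|\rfloor\ge\pi/(2|\theta|)$ terms of the sum is at least $2\theta^2/\pi^2$.
\end{proof}

\subsection{Primitive representations}

An irreducible representation $V$ is {\em imprimitive} if it is a direct sum of at least two non-zero subspaces that are permuted by $G$. In that case $G$ permutes them transitively, and the stabilizer of each summand acts irreducibly on it. Otherwise $V$ is {\em primitive}.

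By Clifford's theorem, the restriction of a primitive representation to a normal subgroup is a multiple of a single irreducible representation. In particular, Abelian normal subgroups act by scalars.

We will use the following observation several times.

\begin{lemma}\label{lem:vanish}
If $x,y$ are invertible matrices and $[x,y]$ is a scalar other than $1$, then $\tr x=0$.
\end{lemma}

\begin{proof}
If $[x,y]=\zeta$, then $y^{-1}xy=\zeta x$. Now take traces.
\end{proof}

\subsection{Finite simple groups}

We need three published results. The first is due to Gluck \cite{Glu95}.

\begin{theorem}\label{thm:gluck}
There is a constant $\gamma<1$ such that $|\psi(t)|\le\gamma\,\psi(1)$ whenever $T$ is a finite simple group of Lie type, $\psi$ is a non-trivial irreducible character of $T$, and $t\in T\setminus\{1\}$.
\end{theorem}

For a partition $\nu$ of $m$, let $\chi_\nu$ be the corresponding character of $S_m$. Let $\nu_1$ and $\nu_1'$ be the lengths of the first row and first column. The next bound is due to Roichman \cite{Roi96}.

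\begin{theorem}\label{thm:roichman}
There are constants $b>0$, $0<\eta<1$ and $m_0$ such that for all $m\ge m_0$, all partitions $\nu$ of $m$, and all $\sigma\in S_m$,
$$
\frac{|\chi_\nu(\sigma)|}{\chi_\nu(1)}\le\max\left\{\frac{\nu_1}{m},\frac{\nu_1'}{m},\eta\right\}^{b|\supp(\sigma)|}.
$$
\end{theorem}

We take $m_0\ge9$ and set $\beta=b(1-\eta)$. For $y\in[0,1]$ we have $\max\{1-y,\eta\}\le1-(1-\eta)y$. Thus, if $\nu_1\ge\nu_1'$ and $k=m-\nu_1$, then
\begin{equation}\label{eq:roichman}
\frac{|\chi_\nu(\sigma)|}{\chi_\nu(1)}\le\exp\left(-\beta\,\frac{k\,|\supp(\sigma)|}{m}\right).
\end{equation}

In any non-Abelian simple group, $|\psi(t)|<\psi(1)$ for non-trivial $\psi$ and $t$. By the classification of finite simple groups, we may therefore enlarge $\gamma<1$ so that Theorem~\ref{thm:gluck} holds for every non-Abelian finite simple group other than $A_m$ with $m\ge m_0$.

For $m\ge m_0$, we also recall some classical facts. The automorphism group of $A_m$ is $S_m$. Every projective representation of $A_m$ lifts to a linear representation of the double cover $2.A_m$. In this cover, lifts of $(12)(34)$ and $(13)(24)$ generate a quaternion group, so their commutator is the central involution.

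The last result, of Liebeck and Saxl \cite{LS91}, is used only in Section~\ref{sec:which}.

\begin{theorem}\label{thm:LS}
Let $P$ be a finite primitive permutation group. Then either every non-identity element of $P$ moves at least a third of the points, or $A_m^r\le P\le S_m\wr S_r$ for some $m\ge5$ and $r\ge1$, acting on the $r$-tuples of $j$-subsets of $\{1,\ldots,m\}$, where $1\le j\le m/2$.
\end{theorem}

\section{Localizing representations}

In this section we prove Theorem~\ref{thm:line} and deduce the linear Cheeger inequalities. Until the end of the proof of Lemma~\ref{lem:primitive}, we assume that $G$ is a finite subgroup of $U(V)$ and that $V$ is primitive. Let $Z$ be the group of scalars in $G$. We write $\bar g$ for the image of $g$ in $G/Z$, and $\tilde X$ for the preimage in $G$ of a subgroup $X\le G/Z$.

\subsection{The projective length}

Define
$$
\ell(g)=1-\frac{|\chi(g)|^2}{\chi(1)^2}\,.
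$$
This is a class function that depends only on $\bar g$, and $\ell(g)\le2(1-|\chi(g)|/\chi(1))$. The quantity $2\chi(1)^2\ell(g)$ is the squared Hilbert--Schmidt distance between the identity and the action of $g$ on $V\otimes V^*$. Hence $\sqrt\ell$ is subadditive, and
\begin{equation}\label{eq:comm}
\ell([x,y])\le4\min\{\ell(x),\ell(y)\}\,.
\end{equation}

\subsection{The socle}

The socle of $G/Z$ is the product of its minimal normal subgroups. It has the form
$$
A\times T_1\times\cdots\times T_r\,,
$$
where $A$ is an Abelian normal subgroup and the $T_i$ are non-Abelian simple groups, which are permuted by conjugation.

\begin{lemma}\label{lem:central}
Let $g\in G$.
\begin{enumerate}[i)]
\item If $\bar g$ centralizes $T_i$, then $g$ centralizes $\tilde T_i$.
\item If $g$ centralizes $\tilde A$ and every $\tilde T_i$, then $g\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the map $t\mapsto[g,t]$ is a homomorphism from $\tilde T_i$ to $Z$ that is trivial on $Z$. It factors through the perfect group $T_i$, so it is trivial.

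For (ii), let $N$ be the preimage of the socle. Its centralizer is a normal subgroup containing $Z$. If it were larger than $Z$, its image would contain a minimal normal subgroup of $G/Z$, and so the center of $N$ would be larger than $Z$. But the center of $N$ is an Abelian normal subgroup of $G$, and so consists of scalars.
\end{proof}

By (i), the groups $\tilde T_i$ commute with one another and with $\tilde A$. Their product is normal in $G$, so its action on $V$ is a multiple of one irreducible representation. We can therefore write
\begin{equation}\label{eq:tensor}
V=V_1\otimes\cdots\otimes V_r\otimes V_0\,,
\end{equation}
where $\tilde T_i$ acts irreducibly on $V_i$ and trivially on the other factors. It follows that
\begin{equation}\label{eq:product}
1-\ell(t_1\cdots t_r)=\prod_i(1-\ell(t_i))\qquad(t_i\in T_i)\,.
\end{equation}

For $i\ge1$ we have $\dim V_i\ge2$, because $\tilde T_i$ is not scalar. On $T_i$, the function $1-\ell$ is the normalized character of $V_i\otimes V_i^*$, which contains the trivial representation exactly once. Thus
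\begin{equation}\label{eq:mixture}
1-\ell(t)=\sum_\psi p_\psi\frac{\psi(t)}{\psi(1)}\qquad(t\in T_i)\,,
\end{equation}
where $p$ is a probability distribution on the irreducible characters of $T_i$ that gives mass at most $1/4$ to the trivial one.

\begin{lemma}\label{lem:abelian}
If $g$ does not centralize $\tilde A$, then $\ell(g)\ge1/4$.
\end{lemma}

\begin{proof}
The center of $\tilde A$ is Abelian and normal in $G$, so it equals $Z$. All commutators in $\tilde A$ are scalars. Lemma~\ref{lem:vanish} therefore gives $\ell=1$ on $\tilde A\setminus Z$.

Choose $a\in\tilde A$ with $[g,a]\ne1$. If $[g,a]\in Z$, then $\ell(g)=1$ by Lemma~\ref{lem:vanish}. Otherwise $[g,a]\in\tilde A\setminus Z$, and \eqref{eq:comm} gives $4\ell(g)\ge1$.
\end{proof}

\begin{lemma}\label{lem:permute}
If $\bar g$ does not normalize $T_i$, then $\ell(g)\ge1/32$.
\end{lemma}

\begin{proof}
Let $x,y\in T_i$. Then $[x,\bar g]=xx'$, where $x'$ lies in a different simple factor. Hence $[[x,\bar g],y]=[x,y]$, and \eqref{eq:comm} gives $\ell([x,y])\le16\ell(g)$.

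For independent uniform $x,y\in T_i$, Schur's lemma gives $\E\,\psi([x,y])=1/\psi(1)$. Non-trivial irreducible characters of $T_i$ have degree at least two, so \eqref{eq:mixture} yields
$$
\E\left[1-\ell([x,y])\right]=\sum_\psi\frac{p_\psi}{\psi(1)^2}\le\frac14+\frac14\,.
$$
Thus $\ell([x,y])\ge1/2$ for some $x$ and $y$.
\end{proof}

We call the index $i$ {\em flexible} if $T_i$ can be identified with $A_{m_i}$, where $m_i\ge m_0$, so that the following holds. There is an irreducible unitary representation $R_i$ of $S_{m_i}$ on $V_i$, whose partition has first row $m_i-k_i$ with $k_i\le m_i/4$, such that each $t\in\tilde T_i$ acts on $V_i$ as a scalar multiple of $R_i(\bar t)$. All other indices in $\{1,\ldots,r\}$ are {\em rigid}.

\begin{lemma}\label{lem:rigid}
There is an absolute constant $c_0>0$ such that $\ell(t)\ge c_0$ whenever $i$ is rigid and $t\in T_i\setminus\{1\}$.
\end{lemma}

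\begin{proof}
Unless $T_i=A_m$ with $m\ge m_0$, Theorem~\ref{thm:gluck} and \eqref{eq:mixture} give $\ell(t)\ge\frac34(1-\gamma)$. So assume that $T_i$ is such an alternating group. We first find an element $u$, either a $3$-cycle or a double transposition, with $\ell(u)\gtrsim1$.

Lift the projective representation $V_i$ to $2.A_m$. Multiplying by scalars does not change $\ell$. If the central involution acts as $-1$, then $\ell((12)(34))=1$ by Lemma~\ref{lem:vanish}.

Otherwise the lift is an irreducible representation of $A_m$. It is a constituent of the restriction of some $\chi_\nu$, and after transposing $\nu$ if necessary, $\nu_1\ge\nu_1'$. If $\nu_1\ge3m/4$, then $\nu$ is not self-conjugate, the restriction is irreducible, and $i$ is flexible. Hence $\nu_1<3m/4$. The constituents of the restriction are conjugate under $S_m$, and the $3$-cycles form one class in $A_m$. So at a $3$-cycle $u$, each constituent has normalized character $\chi_\nu(u)/\chi_\nu(1)$. By \eqref{eq:roichman}, $\ell(u)\ge1-e^{-3\beta/2}$.

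Now let $t\ne1$, and choose a $3$-cycle $c$ that does not commute with $t$. The element $[t,c]$ is a product of two $3$-cycles, so it lies in the alternating group on some six points. That group is simple of order $360$, and it contains a conjugate of $u$. Hence $u$ is a product of at most $360$ conjugates of $[t,c]^{\pm1}$. Subadditivity of $\sqrt\ell$ and \eqref{eq:comm} give $\ell(u)\le4\cdot360^2\,\ell(t)$.
\end{proof}

\subsection{Random eigenlines}

Call $g\in G$ {\em short} if $\ell(g)<\varepsilon_0$, where $\varepsilon_0=\min\{1/32,c_0/4\}$. Let $M$ be the subgroup of elements of $G$ that centralize $\tilde A$, normalize every $\tilde T_i$, and centralize $\tilde T_i$ for every rigid $i$.

Every short element lies in $M$. The first two conditions follow from Lemmas~\ref{lem:abelian} and~\ref{lem:permute}. For the third, let $i$ be rigid and $t\in T_i$. Then $[\bar g,t]$ lies in $T_i$ and has length less than $c_0$. It is trivial by Lemma~\ref{lem:rigid}, and Lemma~\ref{lem:central}(i) applies.

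Let $I$ be the set of flexible indices. Note that $M$ contains $Z$, and contains $\tilde T_i$ for each $i\in I$. For $i\in I$, conjugation on $T_i$ defines a homomorphism $\sigma_i:M\to S_{m_i}$. Regroup \eqref{eq:tensor} as $V=U\otimes W$, where $U=\bigotimes_{i\in I}V_i$, and put
$$
R(g)=\bigotimes_{i\in I}R_i(\sigma_i(g))\,.
$$

\begin{lemma}\label{lem:split}
There is a unitary representation $\tau$ of $M$ on $W$ such that $g=R(g)\otimes\tau(g)$ for all $g\in M$. The operators $\tau(g)$, for $g$ short, have a common eigenvector.
\end{lemma}

\begin{proof}
Fix $g\in M$ and let $X=(R(g)\otimes1)^{-1}g$. For $i\in I$ and $t\in\tilde T_i$, the element $gtg^{-1}$ acts on $V_i$ as a scalar multiple of $R_i(\sigma_i(g)\,\bar t\,\sigma_i(g)^{-1})$. Hence $XtX^{-1}=\zeta(t)\,t$ for a scalar $\zeta(t)$. The map $\zeta$ is a homomorphism that factors through $T_i$, so it is trivial. Thus $X$ commutes with all the flexible $\tilde T_i$. Together these act irreducibly on $U$, so $X=1\otimes\tau(g)$ for some unitary $\tau(g)$. Since $R$ is a representation of $M$, so is $\tau$. By construction, $\tau$ is scalar on $Z$ and on each flexible $\tilde T_i$.

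Now let $g,g'\in M$. Every permutation $\sigma_i([g,g'])$ is even. So there is a product $e$ of elements of the flexible $\tilde T_i$ with $\sigma_i(e)=\sigma_i([g,g'])$ for all $i\in I$. By Lemma~\ref{lem:central}(i), the element $e^{-1}[g,g']\in M$ centralizes $\tilde A$ and every $\tilde T_i$. By Lemma~\ref{lem:central}(ii), it lies in $Z$. Consequently $[\tau(g),\tau(g')]$ is a scalar.

If $g$ is short, then $\chi(g)\ne0$, and so $\tr\tau(g)\ne0$. Lemma~\ref{lem:vanish} shows that the scalar is $1$. Thus the unitaries $\tau(g)$, for $g$ short, commute with one another and have a common eigenvector.
\end{proof}

It remains to treat the flexible factors. For $g\in M$, define
$$
\omega(g)=\sum_{i\in I}\frac{k_i\,|\supp(\sigma_i(g))|}{m_i}\,.
$$

\begin{lemma}\label{lem:omega}
For every $g\in M$, we have $\min\{1,\omega(g)\}\lesssim\ell(g)$.
\end{lemma}

\begin{proof}
Let $\sigma\in S_m$ with $m\ge m_0$, let $x\in\supp(\sigma)$, and let $t$ be uniform in $A_m$. The point $t\sigma^{-1}t^{-1}(x)$ takes each value other than $x$ with the same probability. So it equals $\sigma^{-1}(x)$ with probability at most $1/(m-1)$, and in all other cases $[\sigma,t]$ moves $x$. By averaging, we can choose $t_i\in T_i$ for each $i\in I$ so that
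$$
|\supp([\sigma_i(g),t_i])|\ge\tfrac12|\supp(\sigma_i(g))|\,.
$$
Put $t=\prod_{i\in I}t_i$. Then $[\bar g,t]=\prod_{i\in I}[\sigma_i(g),t_i]$. By \eqref{eq:product} and \eqref{eq:roichman}, we have $1-\ell([\bar g,t])\le e^{-\beta\omega(g)}$. Now \eqref{eq:comm} gives
$$
4\ell(g)\ge1-e^{-\beta\omega(g)}\ge(1-e^{-\beta})\min\{1,\omega(g)\}\,.
$$
\end{proof}

\begin{lemma}\label{lem:primitive}
There is a finitely supported random unit vector $v\in V$ such that $\pr[gv\notin\C v]\lesssim\ell(g)$ for all $g\in G$.
\end{lemma}

\begin{proof}
For each $i\in I$, choose a uniformly random set $K_i$ of $k_i$ points. The partition of $R_i$ has first row $m_i-k_i$. By the branching rule, the restriction of $R_i$ to $S_{m_i-k_i}$ contains the trivial representation. So there is a unit vector $v_i\in V_i$, depending only on $K_i$, that is fixed by every permutation fixing $K_i$ pointwise. Let $w$ be a unit common eigenvector from Lemma~\ref{lem:split}, and set
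$$
v=\Bigl(\bigotimes_{i\in I}v_i\Bigr)\otimes w\,.
$$

Suppose that $g$ is short. Then $gv\in\C v$ unless some $K_i$ meets $\supp(\sigma_i(g))$. By a union bound, this has probability at most $\min\{1,\omega(g)\}$, and Lemma~\ref{lem:omega} applies. If $g$ is not short, then the probability is at most $1\le\ell(g)/\varepsilon_0$.
\end{proof}

We now return to arbitrary irreducible representations.

\begin{proof}[Proof of Theorem~\ref{thm:line}]
It suffices to find a finitely supported law satisfying \eqref{eq:line}. Indeed, the right-hand side is a class function, so we can then replace $v$ by $xv$ for an independent uniform $x\in G$.

If $V$ is primitive, apply Lemma~\ref{lem:primitive} to the image of $G$ in $U(V)$. This proves \eqref{eq:line} with an absolute constant $C\ge1$. We show by induction on $\dim V$ that the same $C$ works in general.

Suppose that $G$ permutes the summands of $V=W_1\oplus\cdots\oplus W_m$, where $m\ge2$. Let $G_j$ be the stabilizer of $W_j$, and let $\chi_j$ be its character on $W_j$, extended by zero to $G$. Then $\chi=\sum_j\chi_j$ and $\chi_j(1)=\chi(1)/m$. Choose $j$ uniformly, and then choose $v\in W_j$ using the induction hypothesis. We have
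$$
\pr[gv\notin\C v\mid j]\le C\left(1-\frac{|\chi_j(g)|}{\chi_j(1)}\right).
$$
This holds by induction if $g\in G_j$, and because $C\ge1$ otherwise. Averaging over $j$ and using $\sum_j|\chi_j(g)|\ge|\chi(g)|$ gives \eqref{eq:line}.
\end{proof}

Since the law of $v$ is invariant, Schur's lemma gives $\E[vv^*]=1/\dim V$ as an operator on $V$. Thus for every subspace $Y\subseteq V$, with orthogonal projection $P_Y$,
\begin{equation}\label{eq:isotropy}
\pr[v\in Y]\le\E\|P_Yv\|^2=\frac{\dim Y}{\dim V}\,.
\end{equation}

\subsection{Linear Cheeger inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:subgroup}]
Take $v$ from Theorem~\ref{thm:line} and let $H=\{g:gv\in\C v\}$. Then
$$
\E\,\phi(H)=\sum_s\mu(s)\,\pr[sv\notin\C v]\le C\lambda_\chi\,.
$$
Fix an outcome with $\phi(H)\le C\lambda_\chi$. The orbit of $\C v$ consists of $[G:H]$ lines, and it spans $V$ by irreducibility. Hence $[G:H]\ge\chi(1)$. Grouping the cosets of $H$ into $\chi(1)$ non-empty families gives the partition.
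\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The lower bound is \eqref{eq:cheeger}. For the upper bound, write $\lambda_2=\lambda_\chi$ with $\chi$ non-trivial. If $\chi(1)\ge2$, use Theorem~\ref{thm:subgroup}. If $\chi(1)=1$, then the values of $\chi$ have order at most $q$. In that case \eqref{eq:arc} and Lemma~\ref{lem:angle} give $\phi(S_\chi)\le\frac38q\lambda_\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kway}]
The lower bound holds in every graph \cite{LOT14}. For the upper bound, fix an irreducible character $\chi$, take $v$ from Theorem~\ref{thm:line}, and let $s$ be in the support of $\mu$. Let $Y$ be the sum of the eigenspaces of $s$ with eigenvalue other than $1$. By Lemma~\ref{lem:angle}, $\dim Y/\dim V\le q^2d_\chi(s)/8$. If $sv\ne v$, then $sv\notin\C v$ or $v\in Y$. So \eqref{eq:line} and \eqref{eq:isotropy} give
$$
\pr[sv\ne v]\le(C+q^2/8)\,d_\chi(s)\,.
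$$
For some outcome, the stabilizer $H_\chi$ of the vector $v$ therefore satisfies $\phi(H_\chi)\lesssim q^2\lambda_\chi$. Since the orbit of $v$ spans $V$, the conjugates of $H_\chi$ intersect in $\ker\chi$.

Let $N$ be the intersection of the kernels of all $\chi$ with $\lambda_\chi\le\lambda_k$. These are characters of $G/N$ and their squared degrees sum to at least $k$, so $[G:N]\ge k$.

Start with $K=G$. As long as $[G:K]<k$, we have $K\not\subseteq N$. So for some $\chi$ with $\lambda_\chi\le\lambda_k$, a conjugate $H$ of $H_\chi$ does not contain $K$. Replace $K$ by $K\cap H$. This at least doubles the index, and it increases $\phi(K)$ by $O(q^2\lambda_k)$. After at most $\lceil\log_2k\rceil$ steps, $K$ has at least $k$ cosets.
\end{proof}

\section{Quotients and embeddings}\label{sec:quotients}

\subsection{Reduction to the abelianization}

Equip $G^{\ab}$ with the image of $\mu$, and let $\lambda_*=\min\{\lambda_\chi:\chi(1)\ge2\}$. We set $h(G^{\ab})=\infty$ if $G$ is perfect, and $\lambda_*=\infty$ if $G$ is Abelian.

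\begin{theorem}\label{thm:reduce}
Every normal Cayley graph satisfies $h(G)\asymp\min\{h(G^{\ab}),\lambda_*\}$.
\end{theorem}

\begin{proof}
A subset of $G^{\ab}$ lifts to a set with the same density and expansion. Together with Theorem~\ref{thm:subgroup}, this gives the upper bound.

For the lower bound, let $S$ have density $\delta\le1/2$, and let $f$ be its indicator. Let $F(x)=\E_{z\in[G,G]}f(zx)$, which is the projection of $f$ onto the span of the one-dimensional characters. Norms are taken with respect to the uniform probability measure. We have $\langle f,Lf\rangle=\delta\phi(S)$, and $f-F$ lies in the eigenspaces with $\chi(1)\ge2$. So if $\|f-F\|^2\ge\delta/4$, then $\phi(S)\ge\lambda_*/4$.

Otherwise $\operatorname{Var}(F)=\delta(1-\delta)-\|f-F\|^2\ge\delta/4$. Let $\delta_t$ be the density of $\{F>t\}$, a set that is lifted from $G^{\ab}$. Using convexity and then integrating over level sets,
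\begin{align*}
\delta\phi(S)=\tfrac12\E_{x,s}|f(x)-f(xs)|
&\ge\tfrac12\E_{x,s}|F(x)-F(xs)|\\
&\ge h(G^{\ab})\int_0^1\delta_t(1-\delta_t)\,dt
=h(G^{\ab})\cdot\tfrac12\E_{x,y}|F(x)-F(y)|\,.
\end{align*}
As $0\le F\le1$, the last factor is at least $\operatorname{Var}(F)$. Thus $\phi(S)\ge h(G^{\ab})/4$.
\end{proof}

For the Abelian quotient we use the following estimate. It comes from averaging over the powers of each generator, as in \cite{ANV10}, and we include the proof for completeness.

\begin{lemma}\label{lem:ANV}
If $G$ is Abelian of exponent $q$, then $\phi(S_\chi)\le3(1+\ln q)\,h(G)$ for some non-trivial character $\chi$.
\end{lemma}

\begin{proof}
Let $f$ be the indicator of an optimal set, of density $\delta\le1/2$, and put
$$
d(g)=\frac{\pr_x[f(x)\ne f(xg)]}{2\delta(1-\delta)}\,.
$$
Then $d(g^j)\le j\,d(g)$ and $\sum_s\mu(s)d(s)\le2h(G)$. By Parseval's identity, $d(g)=\E_\chi d_\chi(g)$, where the non-trivial character $\chi$ is sampled in proportion to $|\hat f(\chi)|^2$. Lemma~\ref{lem:angle} gives
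$$
\E_\chi\frac{|\arg\chi(s)|}{\pi}\le\sum_{j=1}^q\frac{d(s^j)}{j^2}\le(1+\ln q)\,d(s)\,.
$$
Average over $s$ and apply \eqref{eq:arc}.
\end{proof}

\subsection{Which subgroups are needed}\label{sec:which}

Call a proper subgroup {\em standard} if it is normal, or if it is the preimage of a point stabilizer under a surjection onto $A_m$ or $S_m$ with $m\ge5$.

\begin{lemma}\label{lem:standard}
For every proper subgroup $H$, there is a standard subgroup $H'$ with $\phi(H')\le3\phi(H)$.
\end{lemma}

\begin{proof}
We may assume that $H$ is maximal, so that $G$ acts primitively on its cosets. All conjugates of $H$ have the same expansion. Hence $\phi(H)$ is the expected fraction of cosets moved by $s\sim\mu$. Apply Theorem~\ref{thm:LS} to the permutation group induced by $G$. In the first case of that theorem, take $H'$ to be the kernel of the action.

In the second case, suppose that $r\ge2$. Let $H'$ be the kernel of the action on the $r$ coordinates. It is a proper subgroup, since otherwise $G$ would preserve the partition of tuples by their first coordinate. For a tuple fixed by an element outside $H'$, one of the coordinates is determined by another. So such an element moves at least a $1-\binom mj^{-1}\ge4/5$ fraction of the tuples, and $\phi(H')\le\frac54\phi(H)$.

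Finally, suppose that $r=1$, and let $H'$ be the preimage of the stabilizer of a point of $\{1,\ldots,m\}$. Let $J$ be a uniform $j$-subset and let $x$ be a uniform element of $J$. For any $\sigma\in S_m$,
$$
\pr[\sigma J\ne J]\ge\pr[\sigma(x)\notin J]=\frac{|\supp(\sigma)|}{m}\cdot\frac{m-j}{m-1}\ge\frac{|\supp(\sigma)|}{2m}\,.
$$
Averaging with respect to $\mu$ gives $\phi(H')\le2\phi(H)$.
\end{proof}

For an element $t$ of a non-Abelian simple group $T$, put $|t|=|\supp(t)|/m$ if $T=A_m$. If $T$ is not alternating, put $|t|=1$ for $t\ne1$ and $|1|=0$.

\begin{corollary}\label{cor:formula}
Consider a normal Cayley graph of $G$.
\begin{enumerate}[i)]
\item If $G$ is perfect, then
$$
h(G)\asymp\lambda_2\asymp\min_\vartheta\ \E_{s\sim\mu}|\vartheta(s)|\,,
$$
where $\vartheta$ ranges over the surjections from $G$ onto simple groups.
\item If $G$ is solvable, then $h(G)\asymp h(G^{\ab})$ and $\lambda_2(G)\asymp\lambda_2(G^{\ab})$.
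\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $G$ is non-Abelian. By Theorem~\ref{thm:subgroup} and Lemma~\ref{lem:standard}, some standard subgroup $H$ has $\phi(H)\lesssim\lambda_*$. If $H$ is normal, enlarge it to a maximal normal subgroup, which does not increase its expansion.

In (i), we have $\lambda_*=\lambda_2$, and $G$ has no quotient $S_m$. So $H$ provides a surjection $\vartheta$ with $\E|\vartheta(s)|\le\phi(H)\lesssim\lambda_2$. Conversely, every $\E|\vartheta(s)|$ is the expansion of a proper subgroup, and so is at least $h(G)\ge\lambda_2/2$.

In (ii), $H$ must be normal of prime index, so it contains $[G,G]$. Hence $\lambda_2(G^{\ab})/2\le h(G^{\ab})\lesssim\lambda_*$. Now use Theorem~\ref{thm:reduce} and the identity $\lambda_2(G)=\min\{\lambda_2(G^{\ab}),\lambda_*\}$.
\end{proof}

\subsection{Bi-invariant metrics}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
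Write the metric as $d(x^{-1}y)$, where $d$ is a real class function with $d(1)=0$. Since the metric has negative type, every non-trivial character has a non-positive coefficient in $d$. Therefore $d=\sum_\chi a_\chi d_\chi$ with $a_\chi\ge0$.

Fix $\chi$ and take $v$ from Theorem~\ref{thm:line}. In each line of the orbit of $\C v$, independently choose a uniformly random half of the unit circle. Let $S$ be the set of $x\in G$ for which $xv$ lies in a chosen half. The probability that $S$ separates $x$ from $xg$ depends only on $g$; call it $D_\chi(g)$. Given $v$, this probability is $1/2$ if $gv\notin\C v$, and it is $|\theta|/\pi$ if $gv=e^{i\theta}v$ with $|\theta|\le\pi$.

In both cases, $1-\operatorname{Re}\langle gv,v\rangle$ is at most five times the conditional probability. Since $\E\langle gv,v\rangle=\chi(g)/\chi(1)$, we obtain $d_\chi\le5D_\chi$.

In the other direction, let $V_\theta$ be the $e^{i\theta}$-eigenspace of $g$. By \eqref{eq:line}, \eqref{eq:isotropy} and Lemma~\ref{lem:angle},
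$$
D_\chi(g)\le\frac C2d_\chi(g)+\sum_\theta\frac{|\theta|}{\pi}\cdot\frac{\dim V_\theta}{\dim V}
\le\frac C2d_\chi(g)+\sum_{j=1}^q\frac{d_\chi(g^j)}{j^2}\,.
$$
Let $D=\sum_\chi a_\chi D_\chi$. Then $D(x^{-1}y)$ is a non-negative combination of cut metrics, so it embeds isometrically in $L_1$. The triangle inequality gives $d(g^j)\le j\,d(g)$, and hence
$$
\tfrac15\,d\le D\le\left(\tfrac C2+1+\ln q\right)d\,.
$$
\end{proof}

\subsection{Tight examples}\label{sec:examples}

The $q$-cycle has $h(G)\asymp1/q$ and $\lambda_2\asymp1/q^2$, so the factor $q$ in Theorem~\ref{thm:linear} is necessary. The hypercube $\mathbb Z_2^m$ has $\lambda_{m+1}=2/m$, while its edge-isoperimetric inequality gives $\rho(m+1)\ge\log_2(m+1)/m$. So the factor $\log k$ in Theorem~\ref{thm:kway} is necessary as well.

The number of sets in Theorem~\ref{thm:subgroup} cannot be increased even by one. In the dihedral group of order $2m$, spread mass $m^{-2}$ evenly over the reflections, and split the rest between the two rotations by one step. The standard two-dimensional representation has $\lambda_\chi\lesssim m^{-2}$. Among any three disjoint non-empty sets, one has fewer than $m$ elements. That set cuts one of the two rotation cycles, so $\rho(3)\gtrsim1/m$.

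Finally, normality is needed even for simple groups. Generate $A_m$ by the $3$-cycles $(i,i+1,i+2)^{\pm1}$, with indices modulo $m$. The test function $x\mapsto\exp(2\pi\sqrt{-1}\,x^{-1}(1)/m)$ shows that $\lambda_2\lesssim m^{-3}$. The graph is edge-transitive and has diameter $O(m^2)$. Routing all pairs along uniformly random shortest paths loads the edges equally, which gives $h(G)\gtrsim m^{-2}$.

\section{Conclusion}

\subsection{The algorithm}\label{sec:algorithm}

We now prove Theorem~\ref{thm:alg}. The input is the multiplication table of $G$ and the measure $\mu$.

\begin{enumerate}[i)]
\item (Characters) Compute the irreducible characters of $G$ and their kernels. This takes time polynomial in $n$ \cite{BR90}.
\item (Arcs) List the set $S_\chi$ for each non-trivial one-dimensional character $\chi$.
\item (Subgroups) For each irreducible character $\chi$ and each pair $x,y\in G$, list the subgroup generated by $\ker\chi$, $x$ and $y$, provided it is proper.
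\item (Selection) Output a listed set of least expansion.
\end{enumerate}

The list has $O(n^3)$ members, each of size at most $n/2$. Every standard subgroup is contained in a subgroup from step (iii). Indeed, a proper normal subgroup lies in the kernel of a non-trivial irreducible character. Also, the kernel of a surjection onto $A_m$ or $S_m$ is the kernel of an irreducible character of degree $m-1$, and the point stabilizers $A_{m-1}$ and $S_{m-1}$ are generated by two elements.

By Theorem~\ref{thm:subgroup} and Lemma~\ref{lem:standard}, step (iii) finds expansion $O(\lambda_*)$. By Lemma~\ref{lem:ANV}, step (ii) finds expansion $O(\log2q)\,h(G^{\ab})$. Theorem~\ref{thm:reduce} now gives the approximation ratio $O(\log2q)$. If step (ii) is replaced by the lift of an $\alpha$-approximate cut of $G^{\ab}$, then the ratio becomes $O(\alpha)$. This completes the proof.

Note that the list depends only on the group, so the same $O(n^3)$ sets serve every normal Cayley graph of $G$.

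\subsection{Open questions}

By Theorem~\ref{thm:alg}, a constant-factor approximation for all normal Cayley graphs is now equivalent to one for Abelian Cayley graphs. The most direct route would be to remove the factor $\ln q$ from Lemma~\ref{lem:ANV}. We do not know whether this is possible.

We have made no attempt to optimize the constant in Theorem~\ref{thm:line}, and it would be interesting to know its true value. The statement of that theorem mentions no simple groups, so one may also ask for a proof that avoids their classification.

\end{document}
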